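\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\proj}{\mathbb P}
\newcommand{\fn}{\mathbb F_n}
\newcommand{\oh}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tc}{\tilde C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\unit}{(\text{unit})}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Counting Curves on Rational Ruled Surfaces: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Vakil's recursion for the Severi
degrees of the rational ruled surface $\fn$, in every genus and with
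arbitrary tangency conditions (Theorem \ref{recursion}), and of its
version for irreducible curves (Theorem \ref{irecursion}). The proof also
covers the Caporaso--Harris formula for the plane. The main point is that
a change of coordinates puts the relevant smoothings of a tacnode exactly
in the form $z^2+P(\xi)z+t=0$, with $P$ a polynomial and with the same $t$
at every tacnode. The multiplicities in the recursion then count the
solutions of $\si_1^{m_1}=\dots=\si_l^{m_l}=t$.
\end{abstract}
\maketitle
\pagestyle{plain}

\tableofcontents

\section{Introduction}

In this paper we reprove R. Vakil's formula [V] for the number of curves of
given class, genus and tangency on the rational ruled surface $\fn$
(Theorem \ref{recursion}), together with its companion for irreducible
curves (Theorem \ref{irecursion}). We keep Vakil's general hypotheses, so
the plane relative to a line or a conic is included. The whole argument
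takes place in a linear system. Besides the basic theory of curves and
surfaces, it uses the Weierstrass preparation theorem and the inverse
function theorem.

Plane curves of arbitrary genus were counted by Z. Ran [R] and by
L. Caporaso and J. Harris [CH2], and Vakil extended the method of the
latter. The hard step in [CH2] and [V] is a multiplicity computation. It
rests on a study of the nodal locus in a product of versal deformation
spaces of tacnodes ([CH1] Section 2.4, [CH2] Section 4), which [V] quotes
and to which the recent account [B+] devotes two lectures. Other routes to
recursions of this kind go through a general gluing theorem. E. Ionel and
T. Parker [IP] use the symplectic sum formula. Y. Cooper [C] recovers
Vakil's recursion from the degeneration formula for relative
Gromov--Witten invariants. A. Gathmann and H. Markwig [GM] give a
combinatorial proof, which reaches complex curves through G. Mikhalkin's
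correspondence theorem [M]. M. Shoval and E. Shustin [SS] treat blow-ups
of the plane using local tropical geometry.

Like Caporaso and Harris, we move one point condition onto a fixed curve
$E$. But we need neither their tacnode theorem nor a gluing theorem. When
a curve degenerates to $E+C'$, its equation restricted to $E$ is a small
constant $t$ times a polynomial with known roots. Near a point where $E$
and $C'$ have contact of order $m$ and are to be joined, this lets us write
the curve as
$$
z^2+P(\xi)z+t=0,\qquad \deg P=m,
$$
with no error term. The genus forces $P$ to be the Chebyshev polynomial
attached to an $m^{\text{th}}$ root of $t$. Once these roots are chosen,
the remaining equations have invertible Jacobian, so each choice gives
exactly one curve.

Several ingredients are borrowed. The dimension count is the method of
Zariski [Z] and Arbarello--Cornalba [AC], as adapted in [CH2] and [V]; we
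phrase it with residues. The inequality in Section \ref{limits} is a
version of the one in [CH2] and [V]. We apply it to a reduced limit curve
mapping finitely to the surface, as in Alexeev--Knutson [AK], so there are
no contracted components to discuss. Lemma \ref{split} is a form of the
known smoothness of the equigeneric locus of an immersed singularity
(cf.\ [DH]). Chebyshev polynomials occur as the model case in [CH1] and in
Shustin's deformation patterns [S], and the equations $\si_j^{m_j}=t$ are
familiar from admissible covers [HM] and from [IP]. Making a family of
functions of one variable polynomial by a change of coordinate is
Levinson's theorem [L]. What is new here, as far as we know, is the use of
that change of coordinate to make the Chebyshev model exact at all the
tacnodes at once. We prove everything that we use from these sources.

\subsection{Background}
The ground field is $\mathbb C$. Let $X$ be a smooth projective surface
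with a curve $E$, and put $A=-(K_X+E)$. The hypotheses of [V] are:
\begin{enumerate}
\item[\bf P1.] $E\cong\proj^1$, so that $A\cdot E=2$.
\item[\bf P2.] Every $(-1)$-curve on $X$ meets $E$.
\item[\bf P3.] $A\cdot C>0$ for every nonempty curve $C$.
\item[\bf P4.] Every curve $C$ with $A\cdot C=1$ is smooth.
\end{enumerate}
They hold for $X=\fn$ and $E$ a section with $E^2=-n$. Here $A=E+(n+2)F$,
where $F$ is a fiber. They also hold for a line or a smooth conic in
$\proj^2$. We will use that $H^1(\oh_X)=H^2(\oh_X)=0$.\footnote{This is
clear in the examples. In general $A$ is nef and $(K_X-kA)\cdot A<0$ for
$k\ge0$, so Riemann--Roch gives $h^0(kA)\ge\chi(\oh_X)+k$. Thus a multiple
of $A$ is effective, $A^2>0$ by P3, and $A$ is ample by Nakai's criterion.
By Kodaira vanishing $\oh_X(-E)$ has no higher cohomology, and by P1
neither does $\oh_X$.}

The letters $\al,\be$ denote finitely supported sequences of nonnegative
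integers, and $e_k$ is the $k^{\text{th}}$ unit sequence. Inequalities are
termwise, and
$$
|\al|=\sum\al_i,\qquad I\al=\sum i\al_i,\qquad I^\al=\prod i^{\al_i},\qquad
\binom{\al}{\al'}=\prod\binom{\al_i}{\al'_i}.
$$
For a reduced curve $C\subset X$, write $\nu:\tc\to X$ for its
normalization and $g(C)=1-\chi(\oh_{\tc})$ for its genus. The curve may be
reducible or empty.

Let $\Ga=\{p_{i,j}\}_{1\le j\le\al_i}$ be distinct points of $E$. A curve
has \emph{type} $(D,g,\al,\be,\Ga)$ if it is a reduced member of $|D|$ of
genus $g$, does not contain $E$, and satisfies
$$
\nu^*E=\sum_i\sum_{j\le\al_i}i\,q_{i,j}+\sum_i\sum_{j\le\be_i}i\,r_{i,j},
\qquad \nu(q_{i,j})=p_{i,j}.
$$
The contact points $q_{i,j}$ are \emph{assigned} and the $r_{i,j}$ are
\emph{unassigned}. The Severi variety $V^{D,g}(\al,\be,\Ga)\subset|D|$ is
the closure of the set of these curves. Put
$$
\Up=\Up^{D,g}(\be)=A\cdot D+g-1+|\be|,
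$$
and let $N^{D,g}(\al,\be,\Ga)$ be the number of members of the Severi
variety through $\Up$ general points (zero if $\Up<0$). Let
$N_\irr^{D,g}(\al,\be,\Ga)$ be the number of irreducible ones.

\begin{tm}[Vakil]\label{recursion}
The number $N^{D,g}(\al,\be)=N^{D,g}(\al,\be,\Ga)$ does not depend on
$\Ga$. If $I\al+I\be=D\cdot E$ and $\Up>0$, then
\begin{align*}
N^{D,g}(\al,\be)={}&\sum_{\be_k>0}k\,N^{D,g}(\al+e_k,\be-e_k)\\
&+\sum I^{\be'-\be}\binom{\al}{\al'}\binom{\be'}{\be}N^{D-E,g'}(\al',\be'),
\end{align*}
where in the second sum $\al'\le\al$, $\be'\ge\be$,
$I\al'+I\be'=(D-E)\cdot E$ and $g'=g+1-|\be'-\be|$.
\end{tm}

We will see that the Severi variety has dimension at most $\Up$. So the
hypothesis holds whenever its dimension is positive, which is the
assumption made in [V].

\begin{tm}[Vakil]\label{irecursion}
The numbers $N_\irr$ do not depend on $\Ga$ either, and under the same
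hypothesis
\begin{align*}
N_\irr^{D,g}(\al,\be)={}&\sum_{\be_k>0}k\,N_\irr^{D,g}(\al+e_k,\be-e_k)\\
&+\sum\frac1{c!}\binom{\al}{\al^1,\dots,\al^c,\al-\sum\al^i}
\binom{\Up-1}{\Up^1,\dots,\Up^c}\\
&\qquad\cdot\prod_{i=1}^c\binom{\be^i}{\gamma^i}I^{\be^i-\gamma^i}
N_\irr^{D^i,g^i}(\al^i,\be^i).
\end{align*}
Here $\Up^i=\Up^{D^i,g^i}(\be^i)$, and the second sum is over $c\ge0$ and
ordered lists $(D^i,g^i,\al^i,\be^i,\gamma^i)_{1\le i\le c}$ with
$\sum D^i=D-E$, $\sum\al^i\le\al$, $\sum\gamma^i=\be$,
$\be^i\gneq\gamma^i$ and $\sum\Up^i=\Up-1$.
\end{tm}

(In [V] the lists are unordered, and $c!$ is accordingly replaced by the
number of symmetries of the list.)

The plan is the following. The curves through $\Up-1$ general points form
a curve $B\subset|D|$ of degree $N^{D,g}(\al,\be,\Ga)$. We cut $B$ with
the hyperplane of curves through a point $q\in E$. Section \ref{limits}
finds the possible points of intersection, and Sections \ref{multI} and
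\ref{multII} parametrize $B$ near them.

\subsection{An example}
On $\mathbb F_1$, with $S=E+F$, the computation in [V] Section 1.2 includes
the step
\begin{align*}
N^{3S+F,1}(e_1,0)={}&N^{2S+2F,0}(0,2e_1)+2N^{2S+2F,1}(0,e_2)\\
&+N^{2S+2F,1}(e_1,e_1).
\end{align*}
The middle term comes from limits $E+C'$ with $C'$ simply tangent to $E$.
Near the tangency, the nearby curves are $z^2+(\xi^2+a)z+t=0$. They have
the right genus when a node survives there, that is, when
$(\xi^2+a)^2-4t$ has a double root. This means $a=\pm2\sqrt t$, and the
two signs are the factor $2$.

\section{Dimension Counts}

Fix a finite set $\Om\subset E$ and an equation $e$ of $E$. Let
$\pi:Y\to X$ be a finite map from a smooth projective curve, possibly
disconnected, with no component mapping to $E$. Put
$$
R_Y=\pi^{-1}(E\setminus\Om),\qquad
u(Y)=\deg\pi^*A-\chi(\oh_Y)+\#R_Y,
$$
where $R_Y$ is taken reduced. In this section $C$ always denotes a reduced
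curve not containing $E$. We write $R=R_{\tc}$, $u(C)=u(\tc)$ and
$$
L_C=\omega_{\tc}(\nu^*A+R).
$$
By P3 and Riemann--Roch, $h^0(L_C)=u(C)$.

\begin{tm}\label{dim}
Let $s_1,s_2,\dots$ be finitely many very general points of $X$, chosen
after $\Om$.
\begin{enumerate}
\item[(a)] In each class, the curves $C$ with $u(C)\le u$ through $k$ of
the points form a family of dimension at most $u-k$. In particular, $C$
contains at most $u(C)$ of the points.
\item[(b)] Suppose $C$ contains exactly $u(C)$ of the points. Then $\nu$ is
an immersion and is injective on $R$. These $u(C)$ points are smooth on
$C$, and no nonzero section of $L_C$ vanishes at all of them.
\end{enumerate}
\end{tm}

Let $f\in H^0(X,D)$ be an equation of $C$. To $\dot f\in H^0(X,D)$ we
attach the Poincar\'e residue, given in local coordinates by
$$
\eta(\dot f)=\nu^*\Big(\frac{\dot f\,dx}{e\,\partial_yf}\Big).
$$
Since $dx\wedge dy/e$ is a local generator of $\oh_X(-A)$, this is a
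meromorphic section of $\omega_{\tc}(\nu^*A)$. It is zero only if $\dot f$
is a multiple of $f$.

\begin{lm}\label{tangent}
Let $V\subset|D|$ be irreducible and locally closed, with general member
$C$. Then $\eta$ embeds $T_CV$ in $H^0(L_C)$, so $\dim V\le u(C)$. If
equality holds, $\nu$ is an immersion and is injective on $R$.
\end{lm}

\begin{proof}
Shrink $V$ so that it is smooth, the normalizations form a smooth family,
and the points above $E$ move in local sections with constant contact
orders. We may also assume that if such a point of $\tc$ lies above $\Om$,
is a zero of $d\nu$, or has the same image as another one, then this
persists along the sections.

Write $\nu=(x,y)$, and let a dot denote the derivative along a tangent
vector to $V$. Differentiating $f(x,y)=0$ along $V$ and along $\tc$ gives
$$
\eta(\dot f)=(\dot x\,dy-\dot y\,dx)/e .
$$
This is regular away from $E$. At a contact point of order $i$, take $e=y$
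and choose the coordinate $w$ on the normalizations so that $y=w^i$
throughout the family. Then
\begin{equation}\label{residue}
\eta(\dot f)=i\,\dot x\,dw/w .
\end{equation}
The pole is at most simple, with residue $i$ times the velocity of the
contact point along $E$. There is therefore no pole above $\Om$, and
$\eta(\dot f)\in H^0(L_C)$.

Suppose $\dim V=u(C)$, so that every section of $L_C$ arises in this way.
For $z\in R$, Riemann--Roch gives a section with a pole at $z$ and nowhere
else. Along it $\nu(z)$ moves while the other contact points have zero
velocity. Hence $\nu$ is injective on $R$.

Suppose $d\nu$ vanishes at $z$. Then every regular section of
$\omega_{\tc}(\nu^*A)$ vanishes at $z$. Away from $E$ this is because $dx$
and $dy$ do. Above $E$ we have $x=x(0)+O(w^2)$ throughout the family, and
it follows from \eqref{residue}. But $\omega_{\tc}(\nu^*A)$ has no base
point on a component where $\nu^*A$ has degree at least $2$, and the other
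components are embedded by P4. So $\nu$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
In each of the countably many classes, divide the curves $C$ into finitely
many smooth irreducible strata $V$, on each of which $u$ is constant and
the lemma holds at every point. The incidence variety
$$
J=\{(C,x_1,\dots,x_k):C\in V,\ x_j\in C\}
$$
has dimension at most $\dim V+k$. So its general fiber over $X^k$ has
dimension at most $\dim V-k$, which gives (a).

In (b) we must have $\dim V=k=u(C)$, so the equality case of the lemma
applies and $T_CV\cong H^0(L_C)$. The part of $J$ where some $x_j$ is
singular on $C$ has dimension less than $2k$, and misses the general
fiber. The rest is smooth of dimension $2k$, so by generic smoothness
$J\to X^k$ has injective differential along the general fiber. If
$\dot f\in T_CV$ and $\eta(\dot f)$ vanishes at the $k$ points, then so
does $\dot f$. Thus $(\dot f,0,\dots,0)$ is tangent to $J$ and is killed
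by the differential, so it is zero.
\end{proof}

Suppose $\Ga\subset\Om$. A curve of type $(D,g,\al,\be,\Ga)$ has
$u(C)\le\Up$, with equality only if the $r_{i,j}$ are distinct and do not
lie above $\Om$. So the Severi variety has dimension at most $\Up$. The
divisors added in taking the closure form a family of dimension less than
$\Up$, and none of them contains $\Up$ general points. Hence
$N^{D,g}(\al,\be,\Ga)$ counts the curves of this type through
$s_1,\dots,s_\Up$. We call these curves \emph{solutions}. By Theorem
\ref{dim}, a solution is immersed, is smooth along $E$, meets $E$ in
$|\al|+|\be|$ distinct points, and meets $\Om$ exactly in $\Ga$.

\begin{lm}\label{rigid}
Let $C=\{f=0\}$ be a solution of type $(D,g,\al,\be,\Ga)$, and let
$\de=p_a(C)-g$.
\begin{enumerate}
\item[(a)] $H^1(X,D)=0$ and $\dim|D|=\Up+\de+D\cdot E-|\be|$.
\item[(b)] A section $\dot f\in H^0(X,D)$ is a multiple of $f$ provided that
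\begin{enumerate}
\item[(i)] $\eta(\dot f)$ is regular above the singular points of $C$,
\item[(ii)] at each contact point of order $i$, the section $\dot f|_E$
vanishes to order at least $i$ if the point is assigned, and at least
$i-1$ if not, and
\item[(iii)] $\dot f$ vanishes at $s_1,\dots,s_\Up$.
\end{enumerate}
\end{enumerate}
\end{lm}

\begin{proof}
(a) We have $\oh_C(D)=\omega_C(-K_X)$, and $-K_X=A+E$ is positive on every
component of $C$. So $\oh_C(D)$ has $h^1=0$ and
$h^0=(A+E)\cdot D+p_a(C)-1$. Now use $H^1(\oh_X)=0$.

(b) At a contact point of order $i$, orders of vanishing up to $i$ are the
same on $E$ and on $C$, since both can be read in
$\oh_{C\cap E}\cong\mathbb C[x]/(x^i)$. So (i) and (ii) say that
$\eta(\dot f)\in H^0(L_C)$. By (iii) and Theorem \ref{dim}(b), it is zero.
\end{proof}

The last lemma of this section will rule out multiple components.

\begin{lm}\label{cover}
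Let $\pi:Y\to X$ be as above, with reduced image $C$. Then $u(Y)\ge u(C)$.
If equality holds and no point of $\Om$ has two preimages, then $Y=\tc$.
\end{lm}

\begin{proof}
As $u$ is additive, we may take $C$ irreducible. Let $Y\to\tc$ have degree
$d$ and total ramification $\rho$. By Riemann--Hurwitz,
$$
u(Y)-u(C)=(d-1)\big(A\cdot C+g(C)-1\big)+\rho/2+(\#R_Y-\#R),
$$
a sum of three nonnegative terms. Suppose that all three vanish and $d>1$.
Then $A\cdot C=1$ and $g(C)=0$, so $C\cong\proj^1$ by P4. If $C$ missed
$E$ it would be a $(-1)$-curve, against P2. So $C$ has a point on $E$, and
this point has $d$ preimages because $\rho=0$. It lies in $\Om$ because
$\#R_Y=\#R$.
\end{proof}

\section{Identifying the Limit Curves}\label{limits}

From now on, fix a type $(D,g,\al,\be,\Ga)$ with $I\al+I\be=D\cdot E$ and
$\Up>0$. Choose any $q\in E\setminus\Ga$, put $\Om=\Ga\cup\{q\}$, and then
choose very general points $s_1,\dots,s_{\Up-1}$.

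Let $B^\circ$ be the set of curves of this type that contain these points
and meet $E$ in $|\al|+|\be|$ distinct points. By Theorem \ref{dim}(a) it
has dimension at most $1$. Its members through $q$ have $u=\Up-1$, so
there are finitely many of them. Let $B\subset|D|$ be the reduced union of
the one-dimensional components of its closure.

For general $s\in X$, the hyperplane of curves through $s$ avoids any
given finite subset of $|D|$. It is transverse to $B$, by generic
smoothness as in the proof of Theorem \ref{dim}. Hence
$N^{D,g}(\al,\be,\Ga)=\deg B$. Computing the degree with the hyperplane of
curves through $q$, we get
\begin{equation}\label{degree}
N^{D,g}(\al,\be,\Ga)=\sum\ord_{\tau=0}f_\tau(q).
\end{equation}
The sum is over the branches $C_\tau=\{f_\tau=0\}$ of $B$ with $q\in C_0$,
and $\tau$ is a local parameter on the normalization of $B$.

\begin{tm}\label{list}
For each such branch, one of the following holds.
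\begin{enumerate}
\item[I.] $C_0$ is a solution of type $(D,g,\al+e_k,\be-e_k,\Ga\cup\{q\})$,
with contact of order $k$ at $q$. The unassigned points of $C_\tau$ tend
to $q$ and to the unassigned points of $C_0$.
\item[II.] $C_0=E+C'$, where $C'$ is a solution of type
$(D-E,g',\al',\be',\Ga')$. Here $\Ga'\subset\Ga$ with the same contact
orders, $\be'\ge\be$ and $g'=g+1-|\be'-\be|$. The unassigned points of
$C_\tau$ tend to unassigned points of $C'$.
\end{enumerate}
In both cases the unassigned points have distinct limits and keep their
contact orders.
\end{tm}

\begin{proof}
Let $\cZ$ be the normalization of the total space of the family $C_\tau$,
with its map $\pi$ to $X$. Its fiber over small $\tau\ne0$ is $\tc_\tau$.
Make a base change of order divisible by the multiplicities of the central
fiber, and normalize again. The central fiber $Z$ is now generically
reduced, hence reduced, because a normal surface is Cohen--Macaulay. We
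may assume also that the contact points are given by sections of $\cZ$.
The map $Z\to X$ is finite, $\pi_*[Z]=C_0$, and $\chi(\oh_Z)=1-g$ by
flatness.

Let $m\ge0$ be the multiplicity of $E$ in $C_0$, and let $Z_E$ be the union
of the components of $Z$ that map to $E$. Away from $Z_E$, the Cartier
divisor $\pi^*E$ on $\cZ$ has no vertical component, so it is flat over
the base. Therefore:
\begin{enumerate}
\item[$(*)$] Each point of $Z\setminus Z_E$ above $E$ is a limit of contact
points of $\tc_\tau$, and the length of $\pi^*E|_Z$ there is the sum of
their orders.
\end{enumerate}
Let $a$ be the number of points of $Z\setminus Z_E$ above $E\setminus\Om$.
They can only be limits of unassigned points, so $a\le|\be|$. If $m=0$,
some unassigned point tends to $q$, so $a\le|\be|-1$. In either case
\begin{equation}\label{loss}
m+|\be|-a\ge1 .
\end{equation}

Write the normalization of $Z$ as $Y_E\sqcup Y$, with $Y_E$ above $Z_E$.
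Let $\de_Z$ be the sum of the delta invariants $\de_z$ of $Z$. As $Y_E$
has at most $m$ components,
$$
-\chi(\oh_Y)=g-1-\de_Z+\chi(\oh_{Y_E})\le g-1-\de_Z+m .
$$
The curve $Z$ has at most $\de_z+1$ branches at $z$, and if $z\in Z_E$ at
least one of them belongs to $Y_E$. Summing over the points above
$E\setminus\Om$ gives
$$
\#R_Y\le\de_Z+a,
$$
with equality only if $Z$ is smooth above $\Om$. Finally,
$\deg\pi^*A|_Y=A\cdot D-2m$. The reduced image $C'$ of $Y$ contains
$s_1,\dots,s_{\Up-1}$. So Theorem \ref{dim}(a) and Lemma \ref{cover} give
$$
\Up-1\le u(C')\le u(Y)\le\Up-(m+|\be|-a)\le\Up-1 .
$$
All of these inequalities are therefore equalities.

Equality in \eqref{loss} leaves two cases. Either $m=0$ and $a=|\be|-1$,
and exactly one unassigned point tends to $\Om$, namely to $q$. Or $m=1$
and $a=|\be|$, and none does. In both cases each of the $a$ points is the
limit of exactly one contact point, and each point of $\Om$ is the limit
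of at most one. Since $Z$ is smooth above $\Om$, no point of $Y$ above
$\Om$ maps into $Z_E$. So by $(*)$ each point of $\Om$ has at most one
preimage in $Y$.

Lemma \ref{cover} now shows that $Y$ is the normalization of $C'$, so
$C_0=mE+C'$. By Theorem \ref{dim}(b), $Y\to X$ is an immersion and is
injective above $E\setminus\Om$ as well. Thus $C'$ is smooth along $E$, and
near $E$ it is isomorphic to the closure of $Z\setminus Z_E$. The
statements about contact points follow from $(*)$, and the genus of $C'$
is determined by $u(C')=\Up-1$.
\end{proof}

\section{Multiplicity for Type I Limits}\label{multI}

We first express the genus of a nearby curve in local terms. Let
$C_0=\{f_0=0\}$ be a reduced curve with smooth branches, and let $f_\la$
be a holomorphic family of equations, with $\la$ near $0$ in a vector
space. At each singular point choose a small bidisc with coordinates
$(x,y)$, in which the branches are graphs $y=\phi_j^0(x)$, $1\le j\le d$,
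over a closed disc $\De$ and meet only at the origin. By Weierstrass
preparation $f_\la=\unit\cdot W_\la$, with $W_\la$ monic of degree $d$ in
$y$.

The normalization of $\{W_\la=0\}$ is a $d$-sheeted cover of $\De$. If its
total ramification is $\rho$, its Euler number is $d-\rho$, and $\rho=0$
when $\la=0$. Outside the bidiscs the topology of the curve does not
change. So $C_\la=\{f_\la=0\}$ has genus
\begin{equation}\label{genus}
g(C_\la)=g(C_0)+\tfrac12\sum\rho ,
\end{equation}
where the sum is over the singular points of $C_0$.

Let $\cH$ be the Banach algebra of continuous functions on $\De$ that are
holomorphic inside. We will twice use the inverse function theorem in this
form: a holomorphic map of Banach spaces whose derivative at a point is
bijective is biholomorphic near that point.

\begin{lm}\label{split}
At a singular point with delta invariant $\de$, we can write
$$
W_\la=\prod_{j=1}^d(y-\phi_j)+b .
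$$
Here $\phi_j\in\cH$, and $b$ lies in a fixed $\de$-dimensional subspace of
$\cH[y]$. They depend holomorphically on $\la$, and equal $\phi_j^0$ and
$0$ at $\la=0$. Moreover:
\begin{enumerate}
\item[(a)] $\rho=0$ if and only if $b=0$.
\item[(b)] If $\dot b=0$ along a tangent vector at $\la=0$, then
$\dot f/\partial_yf_0$ is holomorphic on every branch.
\item[(c)] If $d=2$ and $\phi_1^0=0$, the subspace may be taken to be the
polynomials in $x$ of degree less than $\de$.
\end{enumerate}
\end{lm}

\begin{proof}
The derivative of $(\phi_j)\mapsto\prod(y-\phi_j)$ at $(\phi_j^0)$ is
$$
(\dot\phi_j)\longmapsto-\sum_j\dot\phi_j\prod_{i\ne j}(y-\phi_i^0).
$$
This is an $\cH$-linear map from $\cH^d$ to the polynomials in $y$ of
degree less than $d$. Its determinant is
$\pm\prod_{i<j}(\phi_i^0-\phi_j^0)=\unit\cdot x^\de$. So it is injective
and its image has codimension $\de$. Let $b$ range over a complement, which
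in case (c) can be the one stated. The inverse function theorem, applied
to $(\phi,b)\mapsto\prod(y-\phi_j)+b$, gives the decomposition and its
uniqueness near $(\phi^0,0)$.

Clearly $b=0$ implies $\rho=0$. If $\rho=0$, the roots of $W_\la$ are
elements of $\cH$. They are close to the $\phi_j^0$ on $\partial\De$, hence
on $\De$ by the maximum principle, so $b=0$ by uniqueness. In (b), we have
$\dot f/\partial_yf_0=-\dot\phi_j$ on the $j^{\text{th}}$ branch.
\end{proof}

\begin{pr}\label{typeI}
Every solution $C_0$ as in Theorem \ref{list}, case I, contributes $k$ to
\eqref{degree}.
\end{pr}

\begin{proof}
Let $f$ vary near an equation $f_0$ of $C_0$ in an affine chart of $|D|$,
that is, in a hyperplane of $H^0(X,D)$ not containing $0$. At each contact
point of $C_0$ take a coordinate $x$ on $E$ centered there. Put $r=0$ at
the points of $\Ga$, and introduce a small unknown $r$ at each of the other
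$|\be|$ points. Call the unknown at $q$ by the name $r_1$. Consider the
equations
\begin{itemize}
\item $b=0$ at each singular point of $C_0$;
\item $(f|_E)^{(j)}(r)=0$ for $0\le j<i$, at each contact point of order $i$;
\item $f(s_j)=0$ for $1\le j\le\Up-1$.
\end{itemize}
By \eqref{genus} and Lemma \ref{split}(a), they define members of
$B^\circ$. By the same two facts and Theorem \ref{list}, they hold along
every branch of $B$ at $C_0$. Note that $f$ determines the $r$'s.

There are $\de+D\cdot E+\Up-1$ equations, where $\de=p_a(C_0)-g$. By Lemma
\ref{rigid}(a), this is the number of unknowns other than $r_1$. Linearize
with $\dot r_1=0$. The contact equations become
\begin{equation}\label{contact}
\dot f|_E\equiv c\,\dot r\,x^{i-1}\pmod{x^i},\qquad c\ne0 .
\end{equation}
Lemmas \ref{split}(b) and \ref{rigid}(b) give $\dot f=0$, and then every
$\dot r=0$. By the implicit function theorem, $B$ has exactly one branch at
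$C_0$, with parameter $r_1$. On it $f|_E=\unit\cdot(x-r_1)^k$ near $q$, so
$f(q)$ vanishes to order $k$.
\end{proof}

\section{Multiplicity for Type II Limits}\label{multII}

\subsection{A normal form for smoothings of tacnodes}

\begin{lm}\label{normal}
Let $f_\la(x,y)$ be a holomorphic family with $f_0=yG_0$, where
$\partial_yG_0(0,0)\ne0$ and $G_0(x,0)$ vanishes to order $m\ge1$. Suppose
that $f_\la(x,0)=\unit\cdot t$, where $t$ is one of the coordinates of
$\la$. Then there are coordinates $\xi=\xi(x,\la)$ and $z=\unit\cdot y$ in
which
$$
f_\la=\unit\cdot\big(z^2+P(\xi)z+t\big),\qquad
P(\xi)=\xi^m+a_{m-2}\xi^{m-2}+\dots+a_0 .
$$
The $a_j$ are holomorphic functions of $\la$ vanishing at $0$.
\end{lm}

\begin{proof}
Setting $y=0$ shows that the Weierstrass polynomial is $y^2+h_1y+tv$, with
$v(x,\la)$ a unit. The substitution $y=\sqrt v\,z$ turns it into
$v\,(z^2+hz+t)$, where $h=h_1/\sqrt v$. At $\la=0$ the function $h$ has
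order $m$, so it equals $\xi_0^m$ for a coordinate $\xi_0(x)$ on a small
disc $\De$. The map
$$
\cH\times\mathbb C^{m-1}\to\cH,\qquad
(\xi,a)\mapsto\xi^m+\sum_{j\le m-2}a_j\xi^j
$$
has derivative $m\xi_0^{m-1}\dot\xi+\sum\dot a_j\xi_0^j$ at $(\xi_0,0)$,
which is bijective. The inverse function theorem gives $h=P(\xi)$.
\end{proof}

Since $\xi$ does not involve $y$, the number $\rho$ at such a point is the
number of roots of odd multiplicity of the discriminant $P^2-4t$. Define
the Chebyshev polynomials, in Dickson's normalization, by
$$
T_m(w+\si/w,\si)=w^m+(\si/w)^m .
$$
Thus $T_1(\xi,\si)=\xi$, and $T_m(\xi,\si)=\xi^m-m\si\xi^{m-2}+\cdots$ for
$m\ge2$. Also $T_m(\xi,0)=\xi^m$.

\begin{lm}\label{cheb}
Let $t\ne0$, and let $P$ be monic of degree $m$ with no term of degree
$m-1$. Then $P^2-4t$ has at least two roots of odd multiplicity. It has
exactly two if and only if $P=T_m(\cdot,\si)$ for some $\si$ with
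$\si^m=t$. This $\si$ is unique.
\end{lm}

\begin{proof}
The number of such roots is even. It is not zero, since $(P+Q)(P-Q)=4t$
would make $P$ constant. Suppose it is two, so that
$$
P^2-4t=\big((\xi-c)^2-4\si\big)Q^2
$$
with $Q$ monic and $\si\ne0$. Substitute $\xi=c+w+\si/w$. The Laurent
polynomials $P\pm(w-\si/w)Q$ have product $4t$, so they are monomials. The
first has leading term $2w^m$, and $w\mapsto\si/w$ exchanges the two. So
they are $2w^m$ and $2(\si/w)^m$. Hence $\si^m=t$ and $P=T_m(\xi-c,\si)$,
and the coefficient of $\xi^{m-1}$ gives $c=0$.

Conversely, if $P=T_m(\cdot,\si)$ and $\si^m=t$, then
$P^2-4t=(\xi^2-4\si)Q^2$, where $Q=(w^m-(\si/w)^m)/(w-\si/w)$ is a
polynomial in $\xi=w+\si/w$. Finally, $\si=t$ if $m=1$, and $\si$ is
determined by the coefficient of $\xi^{m-2}$ otherwise.
\end{proof}

\subsection{Computing the multiplicity}
Let $C'=\{G_0=0\}$ be any solution as in Theorem \ref{list}, case II. A
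\emph{marking} of $C'$ is a choice, for each $i$, of $\be_i$ of its $\be'_i$
unassigned points of order $i$. Each branch of $B$ at $E+C'$ determines a
marking, namely the limits of its unassigned points.

\begin{pr}\label{typeII}
For every marking of $C'$, the branches of $B$ at $E+C'$ with that marking
together contribute $I^{\be'-\be}$ to \eqref{degree}.
\end{pr}

\begin{proof}
Call a point of $C'\cap E$ \emph{old} if it is marked or lies in $\Ga'$,
and \emph{new} otherwise. Let $m_1,\dots,m_l$ be the contact orders at the
new points. Then $l=|\be'-\be|$ and $m_1\cdots m_l=I^{\be'-\be}$.

\smallskip
\emph{The parameters.} Let $r=(r_{i,j})\in E^{|\be|}$ vary near the marked
points. By Lemma \ref{rigid}(a), $H^1(X,D-E)=0$, so every section of
$\oh_E(D)$ extends to $X$. Since $E\cong\proj^1$, we can choose
$\Phi_r\in H^0(X,D)$, holomorphic in $r$, cutting out
$\sum i\,p_{i,j}+\sum i\,r_{i,j}$ on $E$. Let $G$ vary near $G_0$ in an
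affine chart of $|D-E|$, let $t$ be small, and put
$$
f=eG+t\,\Phi_r .
$$
For $t\ne0$ the curve $\{f=0\}$ determines $r$, and then $G$ and $t$. Every
branch of $B$ with the given marking lifts to these parameters. Indeed
$f_\tau|_E$ is a multiple $t(\tau)$ of $\Phi_{r(\tau)}|_E$, so
$f_\tau-t(\tau)\Phi_{r(\tau)}$ is divisible by $e$, and we rescale to put
the quotient in the chart.

At each point of $C'\cap E$, take coordinates centered there in which $e=y$
and $C'$ is a graph over the $x$-axis. At the $j^{\text{th}}$ new point
$\Phi_r$ is a unit, so Lemma \ref{normal} gives a polynomial $P_j$ of
degree $m_j$.

\smallskip
\emph{The genus condition.} Let $t\ne0$. The curve $E+C'$ has genus
$g'-1=g-l$. By \eqref{genus}, $\{f=0\}$ has genus $g$ exactly when
$\sum\rho=2l$. By Lemma \ref{cheb}, each new point already has $\rho\ge2$.
So the genus is $g$ if and only if
\begin{itemize}
\item $b=0$ at the singular points of $C'$ and at the old points, and
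\item $P_j=T_{m_j}(\cdot,\si_j)$ for $1\le j\le l$, with $\si_j^{m_j}=t$.
\end{itemize}
Such a curve has type $(D,g,\al,\be,\Ga)$ provided that only one of its
branches meets $E$ near each old point, which we check next.

\smallskip
\emph{The old points.} Take an old point of order $i$, and write $r$ for
the coordinate of the nearby zero of $\Phi_r|_E$. (At a point of $\Ga'$,
$r=0$.) Apply Lemma \ref{split}(c) with $E$ as the first branch. When $t=0$
the curve still contains $E$, so $b=0$ and $\phi_1=0$. We may therefore
write $b=tb'$ and $\phi_1=t\psi$, with $b'$ and $\psi$ holomorphic. Setting
$y=0$ in Lemma \ref{split} and dividing by $t$ gives
\begin{equation}\label{old}
\unit\cdot(x-r)^i=\psi\,\phi_2+b',\qquad \deg_xb'<i .
\end{equation}
At the origin of the parameter space, $r=0$ and $\phi_2=\unit\cdot x^i$. So
there $b'=0$ and $\psi$ is a unit. In particular, for $t\ne0$ the branch
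$y=t\psi$ misses $E$, as required.

\smallskip
\emph{Solving the equations.} Regard $t,\si_1,\dots,\si_l$ for the moment
as independent small parameters. Consider these equations in the unknowns
$(G,r)$, which hold at the origin:
\begin{itemize}
\item $b=0$ at each singular point of $C'$;
\item $b'=0$ at each old point ($i$ equations at a point of order $i$);
\item $P_j=T_{m_j}(\cdot,\si_j)$ at each new point ($m_j-1$ equations);
\item $f(s_j)=0$ for $1\le j\le\Up-1$.
\end{itemize}
With $\de'=p_a(C')-g'$, their number is
$$
\de'+(D-E)\cdot E-l+\Up-1 .
$$
By Lemma \ref{rigid}(a) for $C'$, this is $\dim|D-E|+|\be|$, the number of
unknowns.

Linearize in $(G,r)$, keeping $t=0$ and $\si=0$, so that $f=eG$. At the
singular points of $C'$, the residue $\eta(\dot G)$ is regular by Lemma
\ref{split}(b). At an old point $G|_E=\unit\cdot\phi_2$, so \eqref{old} and
$\dot b'=0$ give \eqref{contact} with $\dot G$ in place of $\dot f$. At a
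new point $G|_E=\unit\cdot P_j(\xi)$, and the coefficients of $P_j$ have
zero derivative, so $\dot G|_E$ is divisible by $\xi^{m_j-1}$. Lastly
$\dot G(s_j)=0$. Lemma \ref{rigid}(b) for $C'$ gives $\dot G=0$, and then
$\dot r=0$. By the implicit function theorem, the system is satisfied by a
unique $(G,r)$ near the origin, depending holomorphically on $(t,\si)$.

\smallskip
It follows that the punctured branches of $B$ with the given marking are
parametrized, holomorphically and bijectively, by
\begin{equation}\label{binomial}
\{(t,\si):\ \si_1^{m_1}=\dots=\si_l^{m_l}=t,\ t\ne0\text{ small}\}.
\end{equation}
(Injectivity holds because the curve determines $G$, $r$ and $t$, and hence
$\si$ by Lemma \ref{cheb}. If $l=0$, the set is a punctured $t$-disc.) Now
$f(q)=t\,\Phi_r(q)$ with $\Phi_r(q)\ne0$. So the contribution is the degree
of \eqref{binomial} over the $t$-disc, which is $m_1\cdots m_l$.
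\end{proof}

\section{The Recursive Formulas}

\begin{proof}[Proof of Theorem \ref{recursion}]
A curve $C'$ has $\binom{\be'}{\be}$ markings. So \eqref{degree}, Theorem
\ref{list} and Propositions \ref{typeI} and \ref{typeII} give
\begin{align*}
N^{D,g}(\al,\be,\Ga)={}&\sum_{\be_k>0}k\,N^{D,g}(\al+e_k,\be-e_k,\Ga\cup\{q\})\\
&+\sum_{\Ga',\be'}I^{\be'-\be}\binom{\be'}{\be}N^{D-E,g'}(\al',\be',\Ga').
\end{align*}
Each number on the right involves $\Up-1$ points, and each $\al'$ comes from
$\binom{\al}{\al'}$ subsets $\Ga'$. The theorem follows by induction on
$\Up$, once we know that the numbers with $\Up=0$ do not depend on $\Ga$.

If $\Up=0$, each component $C_1$ of a solution has $u(C_1)=0$. As in Lemma
\ref{cover}, $C_1$ is a smooth rational curve with $A\cdot C_1=1$ that meets
$E$, and it does so only in $\Ga$. On $\fn$ it is a fiber. So the number is
$1$ if $(D,g,\al,\be)=(kF,1-k,ke_1,0)$ with $k\ge0$, and $0$ otherwise.

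For general $(X,E)$, Lemma \ref{rigid}(a) gives $\dim|C_1|=C_1\cdot E$. By
P3 and P4, every member of $|C_1|$ is a smooth rational curve other than
$E$. So each effective divisor of degree $C_1\cdot E$ on $E$ is cut out by
exactly one member. A solution thus amounts to a partition of $\Ga$ into
$1-g$ blocks, with such a class of the right degree for each block, the
classes adding up to $D$. The number of these does not depend on the
position of $\Ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irecursion}]
Replace $B$ by the union of its components whose general member is
irreducible. Its degree is $N_\irr^{D,g}(\al,\be,\Ga)$, and we must decide
which branches remain.

In case I the normalizations of $C_\tau$ and $C_0$ are homeomorphic. So the
branch remains exactly when $C_0$ is irreducible. This gives the first sum.

In case II, $\tc_\tau$ is obtained topologically from $E\sqcup\tc'$ by
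replacing the two discs at each new point by a connected double cover of a
disc. So the branches with a given marking remain exactly when every
component of $C'$ carries a new point.

Number the $c$ components of such a marked curve, which can be done in $c!$
ways. Let the $i^{\text{th}}$ have type $(D^i,g^i,\al^i,\be^i,\Ga^i)$, and
let $\gamma^i$ record its marked points. The condition just found is
$\be^i\gneq\gamma^i$. We have $\sum\Up^i=\Up-1$, so by Theorem \ref{dim}(a)
the components divide the points $s_j$ into disjoint sets of sizes $\Up^i$.
Conversely, choose disjoint subsets $\Ga^i\subset\Ga$, such a division of
the $s_j$, and a marked irreducible solution for each $i$. These curves are
distinct, because the $i^{\text{th}}$ contains exactly its own
$\Up^i\ge|\be^i|\ge1$ of the points $s_j$. So their union is a marked
solution $C'$.

The two multinomial coefficients count the choices of subsets, and
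$\prod\binom{\be^i}{\gamma^i}$ counts the markings. Each marked curve
contributes $\prod I^{\be^i-\gamma^i}$ by Proposition \ref{typeII}. This
gives the second sum. Independence of $\Ga$ follows by the same induction
as before.
\end{proof}

\end{document}
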